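# Uniform Improvement of Rarefied Permutation Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Sequencing studies compare samples that have been read to different depths. A common remedy is rarefying, which subsamples every sample to one depth. Rarefying makes permutation tests valid in finite samples with no model for biological variation, but it discards reads. McMurdie and Holmes (2014) called the practice inadmissible, and the claim has been disputed since. The known ways of using all reads either give up the finite-sample guarantee or can have lower power.

We prove the claim for two-group testing in the nonparametric model. If reads are discarded from two samples in each group, then every rarefied permutation test is inadmissible, whatever its statistic. If they are discarded from a fixed fraction of each group, the gain in power does not vanish in large samples. For the $t$-test, Euclidean PERMANOVA and other norm statistics, our method, Stein-corrected rarefying (SCR), has the same null rejection probability as the rarefied test and at least its power at every alternative. Asymptotically, SCR multiplies the number of samples by an explicit factor greater than one. For scalar features, no valid test can guarantee a larger factor.

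## 1 Introduction

Microbiome surveys, single-cell experiments and studies of viral diversity describe each biological sample by counts of sequencing reads. The total number of reads in a sample is its *depth*. Depths vary widely, and they can differ systematically between the groups being compared, even in a randomized trial (Peng et al., 2026). A deep sample reveals more rare taxa than a shallow one, and its proportions are less noisy. The samples are therefore not exchangeable even when the groups are biologically identical, and a permutation test may reject far too often.

Rarefying, which goes back to Sanders (1968), removes this difficulty by keeping the same number of randomly chosen reads from every sample. Hong et al. (2022) show that any permutation test applied to the rarefied counts is valid, with no parametric assumption on how compositions vary between samples.

The discarded reads, however, often make up most of the data. McMurdie and Holmes (2014) argued on this ground that rarefying is statistically inadmissible, and recommended tests based on the negative binomial model. Later authors defended rarefying because it remains valid when such models fail (Weiss et al., 2017; Hong et al., 2022; Schloss, 2024). The choice is now commonly described as a trade-off between robustness and efficiency.

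This paper asks whether the trade-off is necessary. We construct tests that keep the finite-sample, model-free level of a rarefied test, are never less powerful, and recover power lost to subsampling.

### 1.1 Problem setup

There are $D\ge2$ taxa. Let $\mathcal Y_N$ be the set of count vectors with total $N$. For a law $P$ on the probability simplex, let $P^{(N)}$ be the law of $Y$ when $\theta\sim P$ and $Y\mid\theta\sim\mathrm{Multinomial}(N,\theta)$. We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms, and $\pi(g)$ for the mean of a function $g$ under a law $\pi$.

**Hierarchical multinomial sampling.** We observe $K$ independent samples, divided into groups $A$ and $B$ of sizes $K_A$ and $K_B$:
$$
Y_j\sim P^{(N_j)}\quad(j\in A),\qquad Y_j\sim Q^{(N_j)}\quad(j\in B).
$$
The depths $N_j$ are treated as fixed and may be completely confounded with the groups. The laws $P$ and $Q$ are arbitrary, and the null hypothesis is $P=Q$.

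A test is a function of the data with values in $[0,1]$, read as a probability of rejection. Fix $\alpha\in(0,1)$. A test $\phi^*$ has level $\alpha$ if $\mathbb E_{P,P}\phi^*\le\alpha$ for all $P$. It *dominates* $\phi$ if it has level $\alpha$ and $\mathbb E_{P,Q}\phi^*\ge\mathbb E_{P,Q}\phi$ for all $P,Q$. If some dominating test has strictly larger power at some $P\ne Q$, then $\phi$ is *inadmissible*.

**Review of rarefying.** Let $H_n(y,\cdot)$ be the law of the counts of $n$ reads drawn without replacement from $y$. Then $P^{(N)}H_n=P^{(n)}$ for $n\le N$. Fix $1\le n\le\min_jN_j$ and draw $R_j\sim H_n(Y_j,\cdot)$ independently. Under the null, the $R_j$ are i.i.d.

A *rarefied permutation test* is a test $\phi(R_1,\dots,R_K)$ whose average over the $K!$ orderings of its arguments is always at most $\alpha$. Every such test has level $\alpha$. The usual examples are *norm tests*. Take a feature $F:\mathcal Y_n\to\mathbb R^d$ whose values affinely span $\mathbb R^d$, and set
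$$
T=\sqrt K\Big(\frac1{K_A}\sum_{j\in A}F(R_j)-\frac1{K_B}\sum_{j\in B}F(R_j)\Big),\qquad \Delta=P^{(n)}(F)-Q^{(n)}(F).
$$
Given any norm $\|\cdot\|$, the test rejects when $\|T\|$ is above the $(1-\alpha)$ quantile of its permutation distribution, and accepts when it is below. Ties may be handled in any way that leaves it a rarefied permutation test. This class contains the two-sided permutation $t$-test for an abundance, a presence indicator or a diversity index. It also contains maximum-type tests over taxa, and PERMANOVA (Anderson, 2001) for any dissimilarity that embeds in Euclidean space.

Two facts explain why the admissibility question is not immediate.

(i) The averaged test $\bar\phi(Y)=\mathbb E[\phi\mid Y]$ has exactly the power function of $\phi$. Power is linear in the test, so the Rao–Blackwell theorem yields no improvement.

(ii) Replacing $F(R_j)$ by $f_j=\mathbb E[F(R_j)\mid Y_j]$ removes the subsampling noise. But the law of $f_j$ depends on $N_j$, so permuting the $f_j$ is no longer guaranteed to be valid.

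**Large-sample regime.** Level and domination will hold exactly at each $K$. We use asymptotics to measure the size of the gain.

**Assumption 1 (Fixed range of depths).** The quantities $D$, $n$ and $F$ do not depend on $K$. The samples fall into finitely many strata $s$, each with a fixed group and a fixed depth $N_s$, and both groups occur. The stratum sizes satisfy $k_s/K\to\kappa_s>0$.

Section 2.3 removes this assumption for norm tests. Let $\kappa_A,\kappa_B$ be the limiting group proportions, and let $N=\max_jN_j$. For $\ell\ge1$, define the set of local alternatives
$$
\mathcal A_K(\ell)=\Big\{(P,Q):\ \min_yP^{(N)}(y)\ge1/\ell,\quad |P^{(N)}-Q^{(N)}|_1\le\ell/\sqrt K\Big\}.\tag{1}
$$

### 1.2 Main contributions

1. **Inadmissibility of rarefying.** We show that rarefied permutation tests are inadmissible in the model in which they are valid, for every choice of statistic. The gain in power stays bounded away from zero at local alternatives (Theorem 2.1).

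2. **Recovery of the lost power.** For norm tests, we construct a dominating test whose limiting power is that of the rarefied test run on $1/\rho$ times as many samples, for an explicit $\rho<1$ (Theorem 2.3). For scalar features this is optimal among all level-$\alpha$ tests (Theorem 2.4).

3. **Unrestricted depths.** We extend the construction to designs in which the depths and the number of taxa change arbitrarily with $K$ (Theorem 2.5).

### 1.3 Related work

McMurdie and Holmes (2014) support their claim with variance calculations in parametric count models and with simulations. They do not give a test with the nonparametric level of the rarefied one. The closest work to ours is Hong et al. (2022), who prove the validity of rarefying and measure its cost by an efficiency index. Brill et al. (2022) obtain valid differential abundance tests by subsampling, and describe a version without subsampling that is only approximately valid. Hu et al. (2021) and Hu and Satten (2022) average statistics over rarefactions, and Li (2026) rarefies to different depths within bins. We know of no earlier test that provably dominates a rarefied permutation test.

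Randomized tests can also be aggregated in general ways. Twice the average $p$-value is valid (Rüschendorf, 1982; Vovk and Wang, 2020), but the resulting test can be less powerful than a single randomized one. Guo and Shah (2025) remove this conservativeness with an asymptotic guarantee. Fithian et al. (2014) show that data splitting is typically inadmissible in selective inference, and de Roos et al. (2025) prove a Rao–Blackwell theorem for concave utilities of e-values.

Our proofs use several known devices. Hoeffding (1977) represents unbiased estimators of zero as sums of a centered function of one observation times a function of the others. Mallick et al. (2026) restore symmetry between groups of unequal size, in conformal prediction, by giving one group the size of a randomly chosen other group and setting that donor aside. Our correction has Hoeffding's form, and it likewise matches sizes and sets randomly chosen samples aside. Its analysis uses Stein's (1981) identity, the positive Stein kernels of Fathi (2019), and the Bernoulli-part method of McDonald (1979).

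## 2 Main results

### 2.1 Proposed method: Stein-corrected rarefying (SCR)

SCR adds to $\bar\phi$ a statistic whose mean is zero under every null and nonnegative under every alternative. We describe it under Assumption 1.

**Step 1: Contrasts.** Let $\pi_s$ be the law of a sample in stratum $s$, and let $\hat\pi_s$ be the empirical law. A *contrast* is an affine function $\pi\mapsto\sum_s\pi_s(g_s)$, defined on the product of probability simplices, that vanishes whenever $P=Q$. For example, take two strata, rarefy the deeper one to the depth of the shallower one, and subtract their probabilities of a given count vector.

Choose $g_s:\mathcal Y_{N_s}\to\mathbb R^p$ so that the coordinates of $\sum_s\pi_s(g_s)$ form a basis of the space of contrasts. Put
$$
Z=\sqrt K\sum_s\hat\pi_s(g_s),\qquad \mu=\mathbb E_{P,Q}Z.
$$
Then $\mu=0$ under the null. Let $\mathcal M\subseteq\mathbb R^p$ be the span of all possible values of $\mu$. It is a proper subspace when a group contains several depths.

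**Step 2: Probes.** From each stratum, draw two distinct samples $j_s,j_s'$ uniformly at random, and form
$$
\xi=\sum_sg_s(Y_{j_s}),\qquad \xi'=\sum_sg_s(Y_{j_s'}).
$$
Let $\tilde\pi$ be the empirical laws of the remaining samples, and let $\tilde Z=\sqrt K\sum_s\tilde\pi_s(g_s)$.

**Step 3: Correction.** Choose smooth, compactly supported functions $v$ and $W$ of $(z,\pi)$. The values of $v$ lie in $\mathcal M^\perp$, and those of $W$ are positive semidefinite $p\times p$ matrices. Averaging over the choice of probes, define
$$
\Psi=\mathbb E\big[\sqrt K\,\xi^\top v(\tilde Z,\tilde\pi)+K\,\xi^\top W(\tilde Z,\tilde\pi)\,\xi'\ \big|\ Y\big].\tag{2}
$$

**Step 4: Constructing the test.** Set $\phi^*=\bar\phi+\Psi$. The two probes and the remaining samples are independent, and $\mu^\top v=0$. Hence, for every $P$ and $Q$,
$$
\mathbb E_{P,Q}\phi^*=\mathbb E_{P,Q}\phi+\mu^\top\,\mathbb E_{P,Q}\big[W(\tilde Z,\tilde\pi)\big]\,\mu.\tag{3}
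$$

The last term is nonnegative and vanishes under the null. So $\phi^*$ dominates $\phi$, provided that $0\le\phi^*\le1$ for every data set. The work lies in choosing $v$ and $W$ to meet this constraint while making the gain large. Rarefying itself leaves room to do so, because the subsampling noise keeps $\bar\phi$ away from $0$ and $1$.

### 2.2 Power guarantees

Let $m=\min\{\max_{j\in A}N_j,\ \max_{j\in B}N_j\}$ be the largest depth at which the two groups can be compared.

**Theorem 2.1 (Inadmissibility of rarefying).**

*(a) If each group contains two samples of depth greater than $n$, then every rarefied permutation test is inadmissible.*

*(b) Suppose that Assumption 1 holds and that each group has a stratum of depth greater than $n$. For any rarefied permutation tests $\phi_K$, there are dominating tests $\phi_K^*$ with the following property. For each $\ell$ there is $c_\ell>0$ such that, for all large $K$,*
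$$
\mathbb E_{P,Q}\phi_K^*-\mathbb E_{P,Q}\phi_K\ \ge\ c_\ell\,K\,|P^{(m)}-Q^{(m)}|_1^2\qquad\text{for all }(P,Q)\in\mathcal A_K(\ell).
$$
*Moreover, for all large $K$, the gain is strictly positive whenever $P^{(m)}\ne Q^{(m)}$ and both $P$ and $Q$ give positive mass to the interior of the simplex.*

**Remark 2.2.** If $P^{(m)}=Q^{(m)}$, the data have the same law as under $(P,P)$ or $(Q,Q)$, so no level-$\alpha$ test has power above $\alpha$. Part (b) covers the detectable alternatives, including those with $P^{(n)}=Q^{(n)}$, which the rarefied test cannot detect.

For norm tests we can say how large the gain is. Define
$$
\Sigma_P=(\kappa_A^{-1}+\kappa_B^{-1})\operatorname{Cov}_{P^{(n)}}(F),\qquad \beta_P(\nu)=\mathbb P\{\|\nu+G\|>q\},\tag{4}
$$
where $G\sim\mathcal N(0,\Sigma_P)$ and $q$ is the $(1-\alpha)$ quantile of $\|G\|$. Next, consider all estimators $\sum_s\hat\pi_s(u_s)$ that are unbiased for $\Delta$ under every $(P,Q)$, and set
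$$
\Sigma_P^*=\min_u\sum_s\kappa_s^{-1}\operatorname{Cov}_{P^{(N_s)}}(u_s),\qquad \rho_P=\lambda_{\max}\big(\Sigma_P^{-1}\Sigma_P^*\big).\tag{5}
$$
The minimum exists in the positive semidefinite order, by the Gauss–Markov theorem. Thus $\Sigma_P^*$ is the best covariance available from all the reads.

**Theorem 2.3 (Recovery of the lost power).** *Suppose that Assumption 1 holds and that some stratum has depth greater than $n$. Then $0<\rho_P<1$ whenever $P^{(N)}$ is everywhere positive. Let $\phi_K$ be a norm test. There are tests $\phi_K^*$ such that:*

*(a) for every $K$, $\phi_K^*$ dominates $\phi_K$, and the two tests have the same rejection probability under every null;*

*(b) for every $\ell$, uniformly over $(P,Q)\in\mathcal A_K(\ell)$,*
$$
\mathbb E_{P,Q}\phi_K=\beta_P\big(\sqrt K\,\Delta\big)+o(1),\qquad \mathbb E_{P,Q}\phi_K^*=\beta_P\big(\sqrt{K/\rho_P}\,\Delta\big)+o(1).
$$

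For scalar features, the factor $1/\rho_P$ cannot be improved, even by a test that is not required to dominate $\phi_K$.

**Theorem 2.4 (Optimality).** *In the setting of Theorem 2.3, let $d=1$. Let the support of $P$ have nonempty interior in the simplex, and let $b>0$. There are two sequences of alternatives $(P_K^\pm,Q_K^\pm)$, within $O(K^{-1/2})$ of $(P,P)$ in total variation and with $\sqrt K\Delta=\pm b$, such that all level-$\alpha$ tests $\psi_K$ satisfy*
$$
\limsup_{K\to\infty}\ \tfrac12\big(\mathbb E_+\psi_K+\mathbb E_-\psi_K\big)\le\beta_P\big(b/\sqrt{\rho_P}\big).
$$
*The tests $\phi_K^*$ attain this bound, and $\mathbb E_{P,P}[\phi_K^*(1-\phi_K^*)]\to0$.*

The last statement means that the decision of SCR asymptotically stops depending on the random seed.

### 2.3 Extension: unrestricted depths

In practice there may be thousands of taxa, and no two depths need be equal. We can then use the two groups as strata, with the averaged features $f_j=\mathbb E[F(R_j)\mid Y_j]$ supplying the contrasts. The benchmark becomes the covariance of the statistic averaged over all rarefactions:
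$$
\Sigma_P^*=\frac1{\kappa_AK_A}\sum_{j\in A}\operatorname{Cov}_{P^{(N_j)}}(f_j)+\frac1{\kappa_BK_B}\sum_{j\in B}\operatorname{Cov}_{P^{(N_j)}}(f_j).\tag{6}
$$

**Theorem 2.5 (SCR with unrestricted depths).** *Fix $d$ and the norm. Let $D$, $n$, $F$ and the depths depend on $K$ in any way, subject to $|F|\le1$ and $K_A/K\to\kappa_A\in(0,1)$. Define $\rho_P$ using (6). In (1), replace the condition on $\min_yP^{(N)}(y)$ by*
$$
\Sigma_P^*\succeq I/\ell,\qquad \Sigma_P-\Sigma_P^*\succeq I/\ell.
$$
*Then, for every norm test $\phi_K$, there are tests $\phi_K^*$ satisfying (a) and (b) of Theorem 2.3.*

## 3 Illustration

The factor $\rho_P$ has a closed form in a standard example. Take two taxa and $F(r)=r_1/n$. Under $P$, let $\theta_1$ have a beta law with variance $\sigma^2$ and parameters summing to $M$. For a depth $k$, put $w_k=k/(k+M)$. Then
$$
\operatorname{Var}(Y_{j1}/N_j)=\sigma^2/w_{N_j},\qquad \mathbb E[\theta_{j1}\mid Y_j]=w_{N_j}Y_{j1}/N_j+\text{const}.
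$$
By the second identity, the covariance of $\sum_jw_{N_j}Y_{j1}/N_j$ with $\sum_ju_j(Y_j)$, both summed over one group, equals $\operatorname{Cov}(\theta_1,\sum_j\mathbb E_\theta u_j)$. This vanishes when the second sum is an unbiased estimator of zero. So the $w$-weighted group means attain the minimum in (5). For equal group sizes,
$$
\rho_P=\frac{w_n}2\Big(\frac1{\bar w_A}+\frac1{\bar w_B}\Big),
$$
where $\bar w_A$ and $\bar w_B$ are the limiting group averages of $w_{N_j}$.

The table evaluates this formula when $n=10^3$ and all samples in $B$ have depth $10^4$. The last column is the limiting power of SCR at $\alpha=0.05$, at an alternative where the rarefied test has limiting power $0.50$.

| Depths in group $A$ | $M$ | $1/\rho_P$ | Power of SCR |
|---|---|---|---|
| all $10^3$ | $10^3$ | 1.29 | 0.61 |
| all $10^3$ | $10^4$ | 1.69 | 0.72 |
| 10% at $10^3$, 90% at $10^4$ | $10^3$ | 1.78 | 0.74 |
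| 10% at $10^3$, 90% at $10^4$ | $10^4$ | 5.27 | 0.99 |

The gain is largest when biological variation is small and a few shallow samples set the rarefying depth. The beta law is used only to evaluate the power; the test does not assume it.

## 4 Discussion

For two-group testing, rarefying is inadmissible in the strict decision-theoretic sense, and no parametric model is needed to improve on it. For scalar features, finite-sample validity, uniform improvement and asymptotic efficiency can all be had at once.

Our construction is designed to establish these facts, and it is not yet a practical algorithm. The gain in Theorem 2.1(a) can be very small. The other results switch the correction on only above a sample size that we have not computed. Finding simple weights $v$ and $W$ that work at moderate $K$ is a natural next step. For $d>1$, the factor $1/\rho_P$ is set by the direction that suffers least from rarefying, and we do not claim that it is optimal. We have also not treated covariates or more than two groups.

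# Appendix

## A Background

**Stein's identity.** For a covariance matrix $V$, define
$$
\delta_iw=z_iw-(V\nabla_zw)_i,\qquad \mathcal L_V(v,W)=\sum_i\delta_iv_i+\sum_{i,j}\delta_i\delta_jW_{ij}.
$$
If $X\sim\mathcal N(\mu,V)$ and $w$ is smooth and rapidly decreasing with its derivatives, integration by parts gives $\mathbb E\,\delta_iw(X)=\mu_i\mathbb Ew(X)$. Hence
$$
\mathbb E\,\mathcal L_V(0,W)(X)=\mu^\top\mathbb E[W(X)]\mu.\tag{7}
$$
The function $\mathcal L_V(v,W)$ is unchanged by a linear change of coordinates $z\mapsto Sz$, if $V,v,W$ are replaced by $SVS^\top$, $S^{-\top}v$, $S^{-\top}WS^{-1}$.

**Permutation central limit theorem** (Hájek, 1960, with the Cramér–Wold device). Let $x_1,\dots,x_K$ be uniformly bounded vectors whose empirical covariance converges to $S$. Split them uniformly at random into groups with limiting proportions $\kappa_A,\kappa_B>0$. Then $\sqrt K(\bar x_A-\bar x_B)$ converges in law to $\mathcal N(0,(\kappa_A^{-1}+\kappa_B^{-1})S)$.

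**Positive Stein kernels** (Fathi, 2019, Corollary 2.4). Let $e^{-U}$ be a centered probability density on $\mathbb R^d$, with $U$ smooth and $\nabla^2U\succeq I$. There is a measurable field of symmetric matrices $0\preceq S(x)\preceq I$ such that
$$
\int x\,w(x)\,e^{-U(x)}dx=\int S(x)\nabla w(x)\,e^{-U(x)}dx\tag{8}
$$
for all smooth $w$ with $w,\nabla w\in L^2(e^{-U})$.

## B Proofs for Section 2

Below, $c$ and $C$ are positive constants that do not depend on $K$ or the data and may change from line to line. A *cutoff* is a smooth, compactly supported function with values in $[0,1]$.

### B.1 Proof of Theorem 2.1

The proof uses two lemmas. The first describes the correction $\Psi$, and the second shows that $\bar\phi$ leaves room for it.

We state the first lemma in a form that also covers Theorem 2.5. Suppose there are finitely many strata, with $k_s/K\to\kappa_s>0$. Each sample has summaries $X_j\in\mathbb R^p$ and $U_j$, which are functions of $Y_j$, have fixed dimension, and are bounded uniformly in $j$ and $K$. Assume that $\mathbb EX_j$ is constant within each stratum. With bars denoting stratum averages, put
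$$
Z=\sqrt K\sum_s\bar X_s,\qquad \mu=\mathbb EZ,\qquad \hat\eta=(\bar U_s)_s,\qquad \hat V=\sum_s\frac K{k_s}\hat S_s,
$$
where $\hat S_s$ is the empirical covariance of the $X_j$ in stratum $s$. Define $\Psi$ by (2), with $\xi=\sum_sX_{j_s}$, $\xi'=\sum_sX_{j_s'}$, and with $(\tilde Z,\tilde\eta)$ computed from the averages of the remaining samples. In Section 2.1, $X_j=g_s(Y_j)$ and $U_j$ is the indicator vector of $Y_j$, so $\hat\eta=\hat\pi$.

**Lemma B.1 (Mean and size of the correction).** *Let $v,W$ be smooth, compactly supported functions of $(z,\eta)$. Then*
$$
\mathbb E\Psi=\mu^\top\mathbb E\,v(\tilde Z,\tilde\eta)+\mu^\top\mathbb E[W(\tilde Z,\tilde\eta)]\mu.
$$
*For large $K$ and every data set, $|(\tilde Z,\tilde\eta)-(Z,\hat\eta)|\le CK^{-1/2}$ and*
$$
\big|\Psi-\mathcal L_{\hat V}(v,W)(Z,\hat\eta)\big|\le CK^{-1/2}.
$$
*Moreover, $\Psi=0$ unless $(Z,\hat\eta)$ is within $CK^{-1/2}$ of the support of $(v,W)$.*

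Let $M_A,M_B\in\mathbb Z^{\mathcal Y_n}$ be the histograms of the rarefied samples in the two groups. Call $\phi$ *exact* if it is a function of $(M_A,M_B)$ and has mean $\alpha$ whenever the $R_j$ are i.i.d. from any law on $\mathcal Y_n$.

**Lemma B.2 (Room for a correction).** *Under the conditions of Theorem 2.1(b), fix $b,L>0$. There is $c>0$ such that, for large $K$, every exact test satisfies $c\le\bar\phi\le1-c$ on all data sets with $|Z|\le L$ and $\min_{s,y}\hat\pi_s(y)\ge b$.*

We now prove the theorem. We may assume that $\phi$ is exact. Indeed, replace it by $\phi+\lambda(1-\phi)$, with $\lambda\in[0,1]$ chosen on each permutation orbit to make the orbit average equal to $\alpha$. Then average over permutations within each group. The first operation does not lower the power, and the second does not change it.

**Part (a).** Fix $r\in\mathcal Y_n$. Choose distinct samples $i,i'\in A$ and $j,j'\in B$ of depth greater than $n$. For each of these four samples $k$, put $x_k=H_{n+1}(Y_k,r+e_1)$ and $y_k=H_{n+1}(Y_k,r+e_2)$, where $e_1,e_2$ are unit vectors. Define
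$$
\Psi_0=(x_iy_j-y_ix_j)(x_{i'}y_{j'}-y_{i'}x_{j'})\prod_{k\notin\{i,i',j,j'\}}H_n(Y_k,r).
$$
By independence, $\mathbb E_{P,Q}\Psi_0$ equals
$$
\big\{P^{(n+1)}(r+e_1)Q^{(n+1)}(r+e_2)-P^{(n+1)}(r+e_2)Q^{(n+1)}(r+e_1)\big\}^2\,P^{(n)}(r)^{K_A-2}\,Q^{(n)}(r)^{K_B-2}.
$$
This is nonnegative and vanishes under the null. It is positive when $P$ and $Q$ are point masses at interior points with different ratios $\theta_1/\theta_2$.

If $\Psi_0\ne0$, then $Y_k\ge r$ coordinatewise for every $k$, so all samples rarefy to $r$ with positive probability. Exactness, applied to the point mass at $r$, gives $\phi(r,\dots,r)=\alpha$. Hence $0<\bar\phi<1$ wherever $\Psi_0\ne0$. The sample space is finite, so $\bar\phi+\varepsilon\Psi_0$ is a test for small $\varepsilon>0$. This proves (a).

**Part (b).** Fix an integer $\ell$. On $\mathcal A_K(\ell)$, the mean and covariance of $Z$ are bounded, and for large $K$ all entries of $\pi$ exceed some $b>0$. Choose a cutoff $\chi(z,\eta)$ that vanishes when some entry of $\eta$ is below $b/4$, and equals one when $|z|\le L$ and all entries lie in $[b/2,1]$. If $L$ is large, Chebyshev's inequality gives $\mathbb E\chi(\tilde Z,\tilde\eta)\ge1/2$ on $\mathcal A_K(\ell)$ for large $K$.

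Let $\Psi_\ell$ be the correction with $v=0$ and $W=\chi I$. By Lemma B.1 it is bounded uniformly in $K$. For large $K$ it also vanishes outside a set to which Lemma B.2 applies. So there are $\varepsilon_\ell>0$ and $K_\ell\ge\ell$ such that $\bar\phi+\varepsilon_\ell\Psi_\ell\in[0,1]$ for $K\ge K_\ell$. Then
$$
\phi_K^*=\bar\phi+\sum_{\ell:\,K_\ell\le K}2^{-\ell}\varepsilon_\ell\Psi_\ell
$$
is a convex combination of tests, and it dominates $\phi$ by (3).

For large $K$, its gain on $\mathcal A_K(\ell)$ is at least $2^{-\ell-1}\varepsilon_\ell|\mu|^2$. The coordinates of $P^{(m)}-Q^{(m)}$ are contrasts between the deepest strata of the two groups, so $|\mu|\ge c\sqrt K|P^{(m)}-Q^{(m)}|_1$. This gives the stated bound.

Finally, take $\ell=|\mathcal Y_N|$. Then $\mathcal A_K(\ell)$ contains the pair of uniform laws, so for large $K$ some data set and choice of probes give $\chi(\tilde Z,\tilde\eta)>0$. If $P$ and $Q$ give mass to the interior of the simplex, every data set has positive probability. The gain is then positive whenever $\mu\ne0$. ∎

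### B.2 Proof of Lemma B.1

For each fixed choice of probes, $\xi$, $\xi'$ and $(\tilde Z,\tilde\eta)$ are independent, and $\mathbb E\xi=\mathbb E\xi'=\mu/\sqrt K$. This gives the formula for $\mathbb E\Psi$.

Now fix the data, and let $\mathbb E'$ denote the average over probes. Put
$$
\zeta=\sum_s\frac K{k_s-2}(X_{j_s}-\bar X_s),\qquad \tau=\Big(\frac K{k_s-2}(U_{j_s}-\bar U_s)\Big)_s,
$$
and define $\zeta',\tau'$ from the second probe. These vectors are bounded, and
$$
\tilde Z=Z-K^{-1/2}(\zeta+\zeta'),\qquad \tilde\eta=\hat\eta-K^{-1}(\tau+\tau').
$$
This proves the distance bound and the claim about the support. For the remaining estimate we may therefore assume that $Z$ is bounded.

We have $\mathbb E'\xi=K^{-1/2}Z$, $\mathbb E'\zeta=0$ and $\mathbb E'\xi\zeta^\top=\hat V+O(1/K)$. Two draws without replacement from stratum $s$ have cross-covariance $-\hat S_s/(k_s-1)$, so
$$
K\,\mathbb E'\xi\xi'^\top=ZZ^\top-\hat V+O(1/K).\tag{9}
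$$
Write $w=W_{ij}$ and $D_i=(\hat V\nabla_z)_i$. Taylor's formula at $(Z,\hat\eta)$ gives
$$
w(\tilde Z,\tilde\eta)=w-\frac{(\zeta+\zeta')\cdot\nabla_zw}{\sqrt K}+\frac{((\zeta+\zeta')\cdot\nabla_z)^2w}{2K}-\frac{(\tau+\tau')\cdot\nabla_\eta w}{K}+O(K^{-3/2}).
$$
Multiply by $K\xi_i\xi_j'$ and apply $\mathbb E'$. By (9), the first term contributes $(Z_iZ_j-\hat V_{ij})w+O(1/K)$.

The joint law of the probes is within $O(1/K)$, in total variation, of the law of two independent probes. In the other terms we may therefore treat the probes as independent, at a cost of $O(K^{-1/2})$. Up to errors of that order:

- The second term contributes $-Z_jD_iw-Z_iD_jw$.
- In the third term, the products of $\zeta$ with $\zeta'$ contribute $D_iD_jw$.
- The rest of the third term and all of the fourth contribute nothing, since each contains a factor $\mathbb E'\xi_i$ or $\mathbb E'\xi_j'$, which is $O(K^{-1/2})$.

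The sum is $\delta_i\delta_jw+O(K^{-1/2})$. A first-order expansion gives, in the same way,
$$
\sqrt K\,\mathbb E'[\xi_iv_i(\tilde Z,\tilde\eta)]=Z_iv_i-D_iv_i+O(K^{-1/2}).
$$
Summing over $i$ and $j$ completes the proof. ∎

### B.3 Proof of Lemma B.2

All probabilities are conditional on $Y$. Let $J=|\mathcal Y_n|-1$, $\bar\pi_A=\mathbb EM_A/K_A$ and $\bar\pi_B=\mathbb EM_B/K_B$. The entries of $\bar\pi_A$ are bounded below. The coordinates of $\bar\pi_A-\bar\pi_B$ are contrasts with bounded coefficients, evaluated at $\hat\pi$. Hence $|\bar\pi_A-\bar\pi_B|\le CK^{-1/2}$.

**A local lower bound.** We claim that for each $L_1$ there is $c>0$ such that, for large $K$,
$$
\mathbb P\{M_A=x\}\ge cK^{-J/2}\tag{10}
$$
for all integer vectors $x$ with total $K_A$ and $|x-K_A\bar\pi_A|\le L_1\sqrt K$.

Join $r,r'\in\mathcal Y_n$ by an edge if they differ by moving one read. This graph is connected; fix a spanning tree. For a tree edge $e=\{r,r'\}$, let $d_e\in\mathbb Z^{\mathcal Y_n}$ be the difference of the indicator vectors of $r$ and $r'$. The $J$ vectors $d_e$ form a basis of the lattice of integer vectors with total zero.

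Take a stratum $s$ of $A$ with $N_s>n$. For each tree edge $\{r,r'\}$, some $y\in\mathcal Y_{N_s}$ satisfies $y\ge r$ and $y\ge r'$, and at least $bk_s$ samples equal $y$. We can thus assign to the edges disjoint sets of at least $cK$ such samples. An assigned sample rarefies to each end of its edge with probability at least $1/\binom{N_s}n$. So its rarefaction can be generated by using a fair coin between the two ends with probability $2/\binom{N_s}n$, and some other law otherwise.

Let $\mathcal G$ record which samples use a fair coin, together with the outcomes of all other samples. Given $\mathcal G$, we have $M_A=x_0+\sum_eB_ed_e$, where $x_0$ is an integer vector and the $B_e\sim\mathrm{Binomial}(n_e,1/2)$ are independent. The total variance of $M_A$ is at most $K$. By Chebyshev's inequality, for large $K$, with probability at least $1/2$ we have both
$$
\min_en_e\ge cK,\qquad \big|\mathbb E[M_A\mid\mathcal G]-K_A\bar\pi_A\big|\le2\sqrt K.
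$$
On this event, $x=x_0+\sum_eb_ed_e$ for unique integers $b_e$, and $|b_e-n_e/2|\le C\sqrt K$. Stirling's formula gives $\mathbb P\{B_e=b_e\mid\mathcal G\}\ge cK^{-1/2}$. This proves (10). The same bound holds for $M_B$.

**Comparison with an i.i.d. law.** Let $\mathbb P_0$ be the law of $(M_A,M_B)$ when all $R_j$ are i.i.d. from $\bar\pi_A$. A multinomial vector is a vector of independent Poisson variables conditioned on its total. It follows that every atom of $\mathbb P_0$ is at most $CK^{-J}$.

Let $\mathcal W$ be the set of histogram pairs within $L_2\sqrt K$ of their $\mathbb P_0$-mean. Choose $L_2$ so that $\mathbb P_0(\mathcal W^c)\le\min(\alpha,1-\alpha)/2$. The histograms $M_A,M_B$ are independent and $|\bar\pi_A-\bar\pi_B|\le CK^{-1/2}$. So (10) shows that their joint law is at least $c\,\mathbb P_0$ on $\mathcal W$. Since $\mathbb E_0\phi=\alpha$, we get $\bar\phi\ge c\alpha/2$ and $1-\bar\phi\ge c(1-\alpha)/2$. ∎

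### B.4 Proof of Theorems 2.3 and 2.5

We first solve the problem in the Gaussian limit, and then transfer the solution with Lemma B.1.

Let $V\succ0$ be $p\times p$ and let $\Gamma\succ0$ be $d\times d$. Let $\mathcal M\subseteq\mathbb R^p$ be a subspace, and let $\Lambda$ be a $d\times p$ matrix with $\Lambda\mathcal M=\mathbb R^d$. Given $\Sigma\succ0$, define $q$ and $\beta$ from $\Sigma$ as in (4), and put
$$
a(z)=\mathbb P\{\|\Lambda z+G_\Gamma\|\le q\}\in(0,1).
$$
Here and below, $G_S$ denotes a $\mathcal N(0,S)$ vector. Let $\Sigma_*$ be the covariance of the residual of $\Lambda G_V$ after regression on $\{w^\top G_V:w\in\mathcal M^\perp\}$. It is positive definite because $\Lambda\mathcal M=\mathbb R^d$. Put $\rho=\lambda_{\max}(\Sigma^{-1}\Sigma_*)$.

**Lemma B.3 (The Gaussian problem).** *Suppose $\Sigma=\Gamma+\Lambda V\Lambda^\top$. Then $0<\rho<1$. For any $\varepsilon,L>0$, there are smooth, compactly supported functions $v:\mathbb R^p\to\mathcal M^\perp$ and $W\succeq0$ such that*
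$$
0<a-\mathcal L_V(v,W)<1\quad\text{on }\mathbb R^p,\tag{11}
$$
*and, for all $\mu\in\mathcal M$ with $|\mu|\le L$,*
$$
\Big|\mu^\top\mathbb E[W(\mu+G_V)]\mu-\big\{\beta(\Lambda\mu/\sqrt\rho)-\beta(\Lambda\mu)\big\}\Big|<\varepsilon.\tag{12}
$$

**Choice of summaries.** For Theorem 2.3, use the summaries of Section 2.1. The coordinates of $K^{-1/2}\mathbb E[T\mid Y]$ are contrasts with convergent coefficients. So $\mathbb E[T\mid Y]=\Lambda_KZ$ with $\Lambda_K\to\Lambda$, and $\Lambda\mu=\sqrt K\Delta$. The laws $P^{(n)}$ span $\mathbb R^{\mathcal Y_n}$ and the values of $F$ affinely span $\mathbb R^d$, so $\Lambda\mathcal M=\mathbb R^d$.

For Theorem 2.5, the strata are $A$ and $B$. Take $X_j=f_j$ on $A$, $X_j=-f_j$ on $B$, and
$$
U_j=\big(f_j,\ f_jf_j^\top,\ \mathbb E[F(R_j)F(R_j)^\top\mid Y_j]\big).
$$
The mean of $X_j$ is constant within each group, whatever the depths. Here we set $\mathcal M=\mathbb R^d$ and $\Lambda_K=\Lambda=I$.

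**Limit of the averaged test.** Let $\hat\Sigma$ be $K/K_A+K/K_B$ times the empirical covariance of $F(R_1),\dots,F(R_K)$. In both cases, $\hat\eta$ determines linearly the stratum averages of $X_j$, $X_jX_j^\top$, $f_j$, $f_jf_j^\top$ and $\mathbb E[F(R_j)F(R_j)^\top\mid Y_j]$. So there are polynomials $V,\Gamma,\Sigma$, with values in the symmetric matrices, such that uniformly in the data
$$
\hat V=V(\hat\eta)+o(1),\qquad \operatorname{Cov}(T\mid Y)=\Gamma(\hat\eta)+o(1),\qquad \hat\Sigma=\Sigma(\hat\eta)+o(1).
$$
The last relation holds in conditional probability, by Chebyshev's inequality.

Let $\mathcal O$ be the open set where all three matrices are positive definite. For $\eta\in\mathcal O$, define $q_\eta$, $\beta_\eta$, $a(z,\eta)$, $\Sigma_*(\eta)$ and $\rho(\eta)$ as above. All of them are continuous.

Take any sequence of data sets with $Z\to z$ and $\hat\eta\to\eta\in\mathcal O$. By Lindeberg's theorem, the conditional law of $T$ tends to $\mathcal N(\Lambda z,\Gamma(\eta))$. The norm of a nondegenerate Gaussian vector has a continuous distribution function, strictly increasing on $(0,\infty)$. By the permutation central limit theorem, the critical value therefore tends to $q_\eta$ in conditional probability. Hence
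$$
\bar\phi=1-a(Z,\hat\eta)+o(1),\tag{13}
$$
uniformly over data with $(Z,\hat\eta)$ in any compact subset of $\mathbb R^p\times\mathcal O$.

**Limits of local alternatives.** Fix an integer $\ell$. Let $\mathcal K_\ell$ be the set of subsequential limits $(\mu,\eta)$ of $(\mathbb EZ,\mathbb E\hat\eta)$ along sequences $(P_K,Q_K)\in\mathcal A_K(\ell)$. This set is compact, and its points satisfy $\mu\in\mathcal M$. Along such a subsequence, $\mathbb E\hat\eta$ has the same limit under $(P_K,P_K)$. The law of total variance, applied to $T$ under this null, gives
$$
\Sigma(\eta)=\Gamma(\eta)+\Lambda V(\eta)\Lambda^\top.
$$

We check that $\eta\in\mathcal O$. For Theorem 2.5, this follows from the two matrix inequalities in the definition of $\mathcal A_K(\ell)$. For Theorem 2.3, all entries of $\eta$ are positive, and we argue as follows.

- If $w^\top V(\eta)w=0$, each $w^\top g_s$ is constant. The corresponding contrast is then constant, hence zero, so $w=0$.
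- If $w^\top\Gamma(\eta)w=0$, then $w^\top F$ is constant over the rarefactions of each count vector in a stratum of depth greater than $n$. It is then constant along the edges of the connected graph of Appendix B.3, so $w=0$.

Along the subsequence we have $\Sigma_{P_K}\to\Sigma(\eta)$ and $\Sigma^*_{P_K}\to\Sigma_*(\eta)$. For (6) this is immediate. For (5), the unbiased estimators of $\sqrt K\Delta$ of the allowed form are exactly $\Lambda Z$ plus a linear function of $Z$ that vanishes on $\mathcal M$. The regression residual has the smallest covariance among them. Taking $P_K=Q_K=P$, Lemma B.3 now gives $0<\rho_P<1$.

Also, $(Z,\hat\eta)$ converges in law to $(\mu+G_{V(\eta)},\eta)$. By (13), $\mathbb E\phi_K\to\beta_\eta(\Lambda\mu)$. Every sequence in $\mathcal A_K(\ell)$ has such a subsequence, so the first formula in (b) holds uniformly.

**Construction of the correction.** Let $L$ bound $|\mu|$ on $\mathcal K_\ell$, and let $\mathcal H$ be the projection of $\mathcal K_\ell$ on the $\eta$ coordinate. For each $\eta\in\mathcal H$, apply Lemma B.3 with $\varepsilon=1/\ell$. The resulting pair $(v,W)$ still satisfies (11) and (12) when $\eta$ is replaced by any point of some open neighborhood in $\mathcal O$. For (12) this follows from continuity and compactness. For (11) it follows in the same way on the support of $(v,W)$, and off the support the inequality reads $0<a<1$.

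Cover $\mathcal H$ by finitely many of these neighborhoods, with pairs $(v^{(i)},W^{(i)})$. Choose cutoffs $\omega_i(\eta)$ supported in them, with $\sum_i\omega_i\le1$ and equality on $\mathcal H$. Let $\Psi_\ell$ be the correction for
$$
v=\sum_i\omega_i(\eta)v^{(i)}(z),\qquad W=\sum_i\omega_i(\eta)W^{(i)}(z).
$$
Let $\mathcal C\subset\mathbb R^p\times\mathcal O$ be a compact neighborhood of their support. For large $K$, we have $\Psi_\ell=0$ when $(Z,\hat\eta)\notin\mathcal C$. When $(Z,\hat\eta)\in\mathcal C$, Lemma B.1 and (13) show that $1-\bar\phi-\Psi_\ell$ is uniformly within $o(1)$ of the value at $(Z,\hat\eta)$ of
$$
\Big(1-\sum_i\omega_i\Big)a+\sum_i\omega_i\big\{a-\mathcal L_{V(\eta)}(v^{(i)},W^{(i)})\big\}.
$$
This function is continuous, and by (11) it takes values in $(0,1)$. It is therefore bounded away from $0$ and $1$ on $\mathcal C$. So, for large $K$, we have $0\le\bar\phi+\Psi_\ell\le1$ for *every* data set. By the formula for $\mathbb E\Psi$ in Lemma B.1, this test satisfies (a).

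**Power.** Along a subsequence with limit $(\mu,\eta)\in\mathcal K_\ell$, Lemma B.1 gives
$$
\mathbb E\Psi_\ell\to\sum_i\omega_i(\eta)\,\mu^\top\mathbb E\big[W^{(i)}(\mu+G_{V(\eta)})\big]\mu.
$$
By (12), this limit is within $1/\ell$ of $\beta_\eta(\Lambda\mu/\sqrt{\rho(\eta)})-\beta_\eta(\Lambda\mu)$. Hence there are $K_1<K_2<\cdots$ such that, for $K\ge K_\ell$, the test $\bar\phi+\Psi_\ell$ satisfies (a) and
$$
\sup_{\mathcal A_K(\ell)}\Big|\mathbb E_{P,Q}(\bar\phi+\Psi_\ell)-\beta_P\big(\sqrt{K/\rho_P}\,\Delta\big)\Big|\le2/\ell.
$$
Set $\phi_K^*=\bar\phi+\Psi_\ell$ for $K_\ell\le K<K_{\ell+1}$, and $\phi_K^*=\bar\phi$ for $K<K_1$. The sets $\mathcal A_K(\ell)$ increase with $\ell$, so (b) follows. ∎

### B.5 Proof of Lemma B.3

We have $\Sigma_*\succ0$ and $\Sigma-\Sigma_*\succeq\Gamma\succ0$, so $0<\rho<1$. Let $\mathcal B=\{y:\|y\|\le q\}$, and put
$$
a_1(x)=\mathbb P\{x+G_{\Sigma-\Sigma_*}\in\mathcal B\},\qquad x\in\mathbb R^d.
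$$
In the first three steps we construct a smooth, compactly supported $W_1\succeq0$ on $\mathbb R^d$ such that
$$
0<a_1-\mathcal L_{\Sigma_*}(0,W_1)<1,\tag{14}
$$
and such that $\nu^\top\mathbb E[W_1(\nu+G_{\Sigma_*})]\nu$ approximates $\beta(\nu/\sqrt\rho)-\beta(\nu)$ as closely as we wish on a given bounded set. For these steps we change coordinates so that $\Sigma=I$. The set $\mathcal B$ remains a symmetric convex body.

**A formula for the slope of the power.** Let $\gamma$ be the standard Gaussian density. Choose a smooth, even, convex $h\ge0$ that vanishes exactly on $\mathcal B$. For instance, take $h(x)=\sum_i2^{-i}h_0(u_i\cdot x)$, with the $u_i$ dense in the polar body. Here $h_0$ is smooth, even and convex, has bounded derivatives, and vanishes exactly on $[-1,1]$.

Apply (8) to the density proportional to $e^{-kh}\gamma$, with $w(x)=e^{\nu\cdot x}$, and call the kernel $S_k$. As $k\to\infty$, a subsequence of $S_ke^{-kh}$ converges weak-$*$ in $L^\infty$ to a field $S$ with $0\preceq S\preceq\mathbf 1_{\mathcal B}I$. Passing to the limit gives
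$$
\int_{\mathcal B}x\,e^{\nu\cdot x}\gamma(x)\,dx=\int S(x)\nu\,e^{\nu\cdot x}\gamma(x)\,dx\qquad\text{for all }\nu.
$$
Put $\Omega=\mathbf 1_{\mathcal B}I-S$, so that $0\preceq\Omega\preceq\mathbf 1_{\mathcal B}I$. Differentiating $1-\beta(\nu)=\int_{\mathcal B}e^{\nu\cdot x-|\nu|^2/2}\gamma(x)\,dx$, we obtain
$$
\nabla\beta(\nu)=\mathbb E[\Omega(\nu+G_I)]\,\nu.\tag{15}
$$

**Removing the noise.** Fix $t_0\in(\rho,1)$. For $t\in[t_0,1]$, let $\gamma_t(x,\cdot)$ be the density of $\mathcal N(x/\sqrt t,\ I-\Sigma_*/t)$. Put
$$
a_t(x)=\int_{\mathcal B}\gamma_t(x,y)\,dy,\qquad W_0(x)=\int_{t_0}^1\int\Omega(y)\gamma_t(x,y)\,dy\,\frac{dt}{2t^2}.
$$
At $t=1$ this agrees with the earlier $a_1$. These functions are smooth and rapidly decreasing with all derivatives, and $W_0\succeq0$.

Let $X=\nu+G_{\Sigma_*}$. The mixture $\mathbb E\gamma_t(X,\cdot)$ is the density of $\mathcal N(\nu/\sqrt t,I)$. So $\mathbb Ea_t(X)=1-\beta(\nu/\sqrt t)$. By (15),
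$$
-\frac d{dt}\beta(\nu/\sqrt t)=\frac1{2t^2}\,\nu^\top\mathbb E\big[\Omega(\nu/\sqrt t+G_I)\big]\nu.
$$
Integrating over $[t_0,1]$ gives
$$
\nu^\top\mathbb E[W_0(X)]\nu=\beta(\nu/\sqrt{t_0})-\beta(\nu)=\mathbb E(a_1-a_{t_0})(X).\tag{16}
$$
By (7), the functions $\mathcal L_{\Sigma_*}(0,W_0)$ and $a_1-a_{t_0}$ have the same convolution with a Gaussian density. Taking Fourier transforms shows that they are equal.

**Compact support.** Up to a smooth function of $t$ alone,
$$
\log\gamma_t(x,y)=-\tfrac12(x-\sqrt t\,y)^\top(tI-\Sigma_*)^{-1}(x-\sqrt t\,y).
$$
Uniformly over $t\in[t_0,1]$ and $y\in\mathcal B$, it follows that for large $|x|$,
$$
\partial_t\log\gamma_t(x,y)=\tfrac12\big|(tI-\Sigma_*)^{-1}x\big|^2+O(1+|x|)\ge|x|^2/4.
$$
So $\int_{t_0}^1\gamma_t\,dt\le4\gamma_1/|x|^2$. We also have $|\nabla_x\gamma_t|\le C|x|\gamma_t$. Therefore, for large $|x|$,
$$
|W_0(x)|\le Ca_1(x)/|x|^2,\qquad |\nabla W_0(x)|\le Ca_1(x)/|x|.
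$$

Let $\chi$ be a cutoff that equals one on the unit ball and vanishes outside the ball of radius two. For $\varepsilon'\in(0,1)$, put $\vartheta(x)=(1-\varepsilon')\chi(x/r)$ and $W_1=\vartheta W_0$. By the product rule,
$$
a_1-\mathcal L_{\Sigma_*}(0,W_1)=(1-\vartheta)a_1+\vartheta a_{t_0}+E_r.
$$
The remainder $E_r$ is supported on the annulus $r\le|x|\le2r$. For large $r$ it satisfies
$$
|E_r|\le C\big(|W_0|+r^{-1}|\nabla W_0|\big)\le Ca_1/r^2.
$$
Since $1-\vartheta\ge\varepsilon'$, the lower bound in (14) holds once $C/r^2<\varepsilon'$. Off the annulus, the upper bound holds because $a_1,a_{t_0}<1$. On the annulus it holds for large $r$, because all three terms tend to zero uniformly. By (16), the required approximation follows on taking $t_0$ close to $\rho$, then $\varepsilon'$ small, then $r$ large.

**Averaging out the contrasts with mean zero.** Return to the original coordinates on $\mathbb R^d$. On $\mathbb R^p$, choose linear coordinates $(x,z^0,z^\dagger)$ as follows.

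- The coordinates $z^0$ form a basis of the functionals that vanish on $\mathcal M$, orthonormal under $V$.
- The vector $x=\Lambda z-\Lambda_0z^0$ is the residual of $\Lambda z$ after regression on $z^0$.
- The coordinates $z^\dagger$ complete the basis so that $V=\operatorname{diag}(\Sigma_*,I,I)$.

Then $\mathcal M=\{z^0=0\}$, and $x=\Lambda z$ on $\mathcal M$. The function $a$ depends only on $(x,z^0)$. Since $\Sigma-\Sigma_*=\Gamma+\Lambda_0\Lambda_0^\top$, we have $\mathbb Ea(x,G_I)=a_1(x)$.

Write $\psi=\mathcal L_{\Sigma_*}(0,W_1)$. Take a cutoff $\chi_*(x)$ equal to one on the support of $W_1$. Take cutoffs $\chi_0(z^0)$ and $\chi_\dagger(z^\dagger)$ equal to one on large balls; the cutoff of an empty block is the constant one. Put
$$
\tilde a(x)=\frac{\mathbb E[\chi_0(G_I)a(x,G_I)]}{\mathbb E\chi_0(G_I)}\in(0,1).
$$
As the balls grow, $\tilde a\to a_1$ uniformly. The function $\psi$ has compact support, so (14) gives $0<\tilde a-\psi<1$ everywhere once the balls are large.

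Let $\chi=\chi_*\chi_0\chi_\dagger$ and $g=\chi(a-\tilde a)$. With $\gamma$ the standard Gaussian density of $z^0$, the definition of $\tilde a$ gives $\int g\gamma\,dz^0=0$. We now write $g=\sum_i\delta_iv_i$, summing over the coordinates of $z^0$. Fix a smooth, compactly supported probability density $b$ on $\mathbb R$, and put
$$
g_0=g\gamma,\qquad g_i=b(z^0_1)\cdots b(z^0_i)\int g\gamma\,dz^0_1\cdots dz^0_i.
$$
The last $g_i$ is zero, and $g_{i-1}-g_i$ integrates to zero in $z_i^0$. So
$$
v_i=-\gamma^{-1}\int_{-\infty}^{z_i^0}(g_{i-1}-g_i),
$$
with the integral taken in the $i$-th coordinate, is smooth and compactly supported. Since $\delta_iv_i=-\gamma^{-1}\partial_i(\gamma v_i)$, we get $\sum_i\delta_iv_i=g$. Set the other components of $v$ to zero, so that $v$ takes values in $\mathcal M^\perp$.

Finally, let $W$ equal $\chi_0\chi_\dagger W_1$ in the $x$ block and zero elsewhere. Because $V$ is block diagonal, $\mathcal L_V(v,W)=g+\chi\psi$. Hence
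$$
a-\mathcal L_V(v,W)=(1-\chi)a+\chi(\tilde a-\psi)\in(0,1),
$$
which is (11). For $\mu\in\mathcal M$ and $\nu=\Lambda\mu$, independence of the three blocks gives
$$
\mu^\top\mathbb E[W(\mu+G_V)]\mu=\nu^\top\mathbb E[W_1(\nu+G_{\Sigma_*})]\nu\cdot\mathbb E\chi_0(G_I)\cdot\mathbb E\chi_\dagger(\mu^\dagger+G_I).
$$
As the balls grow, the last two factors tend to one uniformly over $|\mu|\le L$. This proves (12). ∎

### B.6 Proof of Theorem 2.4

Write $\pi_s=P^{(N_s)}$, whose entries are all positive, and $\sigma^2=\Sigma_P^*$. Let $(u_s)$ attain the minimum in (5). Since $\sum_s\pi_s(u_s)=0$, we may subtract constants with sum zero and assume that each $\pi_s(u_s)=0$.

**Least favorable alternatives.** For bounded functions $h_A,h_B$ with $P$-mean zero, consider the pair of laws $((1+th_A)P,\ (1+th_B)P)$ with $t$ small. Its stratum laws have the form $\pi_s+t\dot\pi_s$. The arrays $\dot\pi$ obtained in this way form a finite-dimensional vector space $\mathcal T$. We claim that $(\pi_su_s/\kappa_s)_s\in\mathcal T$.

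Suppose that $(w_s)$ annihilates $\mathcal T$. For each group, the polynomial $\theta\mapsto\sum_s\mathbb E_\theta w_s$, summed over the strata of that group, is then $P$-almost surely constant. The support of $P$ has nonempty interior, so the polynomial is constant on the simplex. Thus $\sum_s\hat\pi_s(w_s)$ has the same mean under all pairs of laws. Any multiple of its centered version can be added to $\sum_s\hat\pi_s(u_s)$ without creating bias. Minimality gives $\sum_s\kappa_s^{-1}\pi_s(u_sw_s)=0$, which proves the claim.

Take the corresponding $h_A,h_B$ and $t=\pm b/(\sigma^2\sqrt K)$. This defines $(P_K^\pm,Q_K^\pm)$ for large $K$. The stratum laws are $\pi_s(1+tu_s/\kappa_s)$, so unbiasedness gives $\Delta=t\sigma^2=\pm b/\sqrt K$.

**The bound.** Put $\lambda=b/\sigma$, and let $\mathbb E_0$ denote expectation under $(P,P)$. Under this null, the two log-likelihood ratios equal $\pm\lambda S_K-\lambda^2/2+o_P(1)$, where
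$$
S_K=\frac1{\sigma\sqrt K}\sum_s\sum_{j\in s}\frac{u_s(Y_j)}{\kappa_s}
$$
converges in law to $\mathcal N(0,1)$. The likelihood ratio of the equal mixture of the two alternatives is therefore $L_K=e^{-\lambda^2/2}\cosh(\lambda S_K)+o_P(1)$.

Let $z_\alpha$ be the $(1-\alpha/2)$ standard normal quantile. Put $k=e^{-\lambda^2/2}\cosh(\lambda z_\alpha)$ and $\psi_K^\circ=\mathbf 1\{L_K>k\}$. Then $\mathbb E_0\psi_K^\circ\to\alpha$. By Le Cam's third lemma,
$$
\mathbb E_0[\psi_K^\circ L_K]\to\mathbb P\{|\mathcal N(\lambda,1)|>z_\alpha\}=\beta_P(b/\sqrt{\rho_P}).
$$
Every test $\psi_K$ satisfies the Neyman–Pearson identity
$$
\mathbb E_0[\psi_KL_K]=\mathbb E_0[\psi_K^\circ L_K]+k\,\mathbb E_0[\psi_K-\psi_K^\circ]-\mathbb E_0\big[|\psi_K-\psi_K^\circ|\,|L_K-k|\big].
$$
If $\psi_K$ has level $\alpha$, the middle term is at most $o(1)$, and the bound follows.

For some $\ell$, both alternatives lie in $\mathcal A_K(\ell)$ for large $K$. By Theorem 2.3 and the continuity of $\beta_P$ and $\rho_P$ in $P^{(N)}$, the tests $\phi_K^*$ attain the bound. The last term of the identity must then tend to zero for $\psi_K=\phi_K^*$. The limit law of $L_K$ has no atom at $k$, so $\mathbb E_0|\phi_K^*-\psi_K^\circ|\to0$. Since $\psi_K^\circ$ takes only the values $0$ and $1$, we conclude that $\mathbb E_0[\phi_K^*(1-\phi_K^*)]\to0$. ∎
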